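\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Cover and blanket times of exponentially mixing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long an orbit takes to become $\delta$-dense when a $C^{1+\alpha}$ local diffeomorphism of a closed $d$-manifold is exponentially mixing for a smooth measure. No hyperbolicity, symbolic coding, spectral gap or multiple mixing is assumed. The cover time is asymptotic to an explicit quantity of order $\delta^{-d}\log(1/\delta)$, outside a set of scales of logarithmic density zero. This set is empty, and the asymptotic holds almost surely, if for instance the Oseledets splitting is continuous. The same is true of blanket times, which exceed the cover time by a factor of exact order $\eps^{-2}$. For a class which includes all ergodic toral automorphisms and typical time-$t$ maps of negatively curved geodesic flows, we prove that the cover time obeys the same Gumbel law as for independent points.
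\end{abstract}

\maketitle

\section{Introduction and summary of results}

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge1$ and let $f:M\to M$ preserve a probability measure $\mu$. Write $S_n(B)=\sum_{j=0}^{n-1}\1_B\circ f^j$. For $\delta>0$ and $0<\eps\le1$ put
\[
\tau^\eps_\delta:=\inf\bigl\{n\ge1: S_n(B)>(1-\eps)n\mu(B)\text{ for every ball $B$ of radius }\delta\bigr\}.
\]
Then $\tau_\delta:=\tau^1_\delta$ is the \emph{cover time}, at which the orbit becomes $\delta$-dense. For $\eps<1$ we obtain the \emph{blanket time}, at which every ball has received nearly its share of visits.\footnote{The cover time in \cite{JT1} differs from ours by one. The blanket time in \cite{JT2} is defined by a weak inequality. It lies between $\tau_\delta^{\eps'}$ and $\tau_\delta^\eps$ for every $\eps'>\eps$, so our results apply to it unchanged.}

Following work on the chaos game \cite{JM,BJK}, Jurga and Todd \cite{JT1} estimated $\E_\mu(\tau_\delta)$ for a large class of interval maps. For certain Gibbs--Markov maps with an Ahlfors regular measure of dimension $s$ they found the order $\delta^{-s}\log(1/\delta)$, and asked whether the ratio converges. Zhao \cite{Z} found the almost sure exponent for $\psi$-mixing systems. Peres and Yang \cite{PY1,PY2} found the almost sure constant for lacunary dilates, which include the orbits of $x\mapsto bx$ on a torus. For expanding interval maps with an absolutely continuous measure, Jurga and Todd \cite{JT2} bounded the ratio of the expected blanket and cover times by $C\eps^{-3}$. They asked for which systems this ratio is bounded and how it depends on $\eps$; for random walks on graphs the corresponding problem was solved in \cite{DLP}. For independent points the limit law of $\tau_\delta$ is due to Janson \cite{J}.

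These dynamical results rest on a symbolic coding, a transfer operator or a linear structure. We show that for smooth systems exponential decay of correlations is enough.
\begin{itemize}
\item The time $\tau^\eps_\delta$ is asymptotic in every $L^r$ to a number $T^\eps_\delta\asymp\eps^{-2}\delta^{-d}\log(1/\delta)$, which is computed from orbits of length $\log^2(1/\delta)$ (Theorem \ref{main}). The upper bound holds at all scales. The lower bound holds outside a set of scales of logarithmic density zero, and at all scales under a weak integrability condition.
\item If short returns are rare then $T^\eps_\delta$ has an explicit leading constant (Theorem \ref{constant}). In general it can exceed this value by an arbitrarily large factor (\S\ref{slow}).
\item Under some further hypotheses, which allow zero Lyapunov exponents, Janson's limit law holds for orbits in every dimension (Theorem \ref{gumbel}).
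\end{itemize}
In particular we answer both questions above for expanding maps, conservative Anosov diffeomorphisms and many partially hyperbolic systems. We do not know whether the exceptional scales can always be removed, and we do not treat the singular measures or discontinuous maps of \cite{JT1}.

The difficulty is that a given ball is missed until the cover time with polynomially small probability. Decay of correlations separates two orbit segments only across a gap much longer than the segments. Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKR} proved that exponential mixing implies the Bernoulli property, by playing the mixing rate against the subexponential growth in the central direction. We take this idea from them. As they point out, Pesin theory gives no rate of convergence. We therefore prove a one-sided decoupling inequality whose error is exponentially small on a set of orbits that does not depend on the target (Theorem \ref{dec}). We then follow a weighted count of all the balls along a single orbit, so that the complement of this set is paid for only once. Compensated weights of a related kind appear in \cite{PY2}.

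\textbf{Notation.} Balls are closed and have radius less than half the injectivity radius. We write $\omega_j$ for the volume of the unit ball in $\mathbb R^j$, with $\omega_0=1$. Throughout, $\delta$ is small and
\[
L=\log(1/\delta),\qquad k=\lceil L^2\rceil .
\]
The positive constants $c,C$ may change from line to line, and never depend on $\delta$ or on the balls considered. We use the convention $\infty\cdot0=0$.

\textbf{Organisation.} The results are stated in \S\ref{setup} and the decoupling inequality is proved in \S\ref{decoupling}. In \S\ref{return} we estimate returns to one ball, and in \S\ref{hit} visits to many balls. We prove Theorems \ref{main} and \ref{constant} in \S\ref{expected} and Theorem \ref{gumbel} in \S\ref{fluct}. Examples are given in \S\ref{examples}. The appendix verifies two of our hypotheses.

\section{Setup and results}\label{setup}

\subsection{Basic assumptions on $f$ and $\mu$}
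The following are assumed throughout.
\begin{enumerate}
\item[(a1)] For some $0<\alpha\le1$, $f$ is a $C^{1+\alpha}$ local diffeomorphism and $\mu$ has a positive $\alpha$-H\"older density $\rho$ with respect to volume.
\item[(a2)] There are $C,\gamma>0$ such that for all Lipschitz $\phi,\psi$ and $n\ge0$,
\[
\Bigl|\int\phi\cdot\psi\circ f^n\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\Bigr|\le Ce^{-\gamma n}\|\phi\|_{\rm Lip}\|\psi\|_{\rm Lip}.
\]
\end{enumerate}
By smoothing, (a2) follows from exponential mixing for $C^r$ observables, for any $r$.

Let $\hat M$ be the space of two-sided orbits $x=(x_j)_{j\in\mathbb Z}$. We also write $f$ for the shift on $\hat M$ and $\mu$ for the invariant lift of the measure, which is ergodic. By Oseledets' theorem, almost everywhere $T_{x_0}M=E^u(x)\oplus E^{cs}(x)$, where the summands correspond to the positive and the non-positive exponents. Their dimensions $d_u,d_c$ are allowed to vanish. Fix $\lambda>0$ strictly below all the positive exponents. For $0<\nu<\lambda$, $u\in E^u(x)$ and $v\in E^{cs}(x)$ define the Lyapunov norm
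\[
\|u+v\|_x=\max\Bigl\{\sup_{j\ge0}e^{\lambda j}|Df^{-j}u|,\ \sup_{j\ge0}e^{-\nu j}|Df^jv|\Bigr\}.
\]
Then $\|Df^{-1}u\|\le e^{-\lambda}\|u\|$, $\|Dfv\|\le e^\nu\|v\|$ and $|u|,|v|\le\|u+v\|$. The function $Q_\nu(x)=\sup_{|\xi|=1}\|\xi\|_x\ge1$ is almost everywhere finite and grows subexponentially along orbits \cite{BP}. Hence
\[
R_\nu(x):=\sup_{j\in\mathbb Z}\bigl(\nu^{-1}\log Q_\nu(f^jx)-|j|\bigr)
\]
is almost everywhere finite, and $|R_\nu\circ f-R_\nu|\le1$. Its sublevel sets are Pesin sets.

\subsection{Other assumptions}
The following are used only where stated.
\begin{enumerate}
\item[(b1)] $R_\nu\in L^r(\mu)$ for every $\nu$ and every $r<\infty$.
\item[(b2)] There are $C,\chi>0$ such that $\mu(B\cap f^{-h}B')\le C\delta^d(e^{-\chi h}+\delta^\chi)$ for all $\delta$, all $h\ge1$ and all balls $B,B'$ of radius $\delta$.
\item[(b3)] If $h\ge1$ and $f^hy=y$, then $1$ is not an eigenvalue of $D_yf^h$.
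\item[(b4)] $\|D_yf^h\|>1$ in the Riemannian norm, for all $y\in M$ and $h\ge1$.
\end{enumerate}

\begin{proposition}\label{verify}
\textup{(i)} If $E^u\oplus E^{cs}$ agrees almost everywhere with a continuous invariant splitting over $\hat M$, then \textup{(b1)} holds.

\textup{(ii)} If $f$ is expanding, or is a $C^2$ diffeomorphism which is Anosov or partially hyperbolic with a non-trivial strong unstable bundle, then \textup{(b2)} holds.
\end{proposition}

\subsection{Results}
For a ball $B$ and $\theta\in[0,\infty]$ define
\[
\Psi_B(\theta)=\frac1k\,\E_\mu\bigl(1-e^{-\theta S_k(B)}\bigr),\qquad
I^\eps(B)=\sup_{\theta\ge0}\bigl(\Psi_B(\theta)-(1-\eps)\theta\mu(B)\bigr).
\]
In particular $I^1(B)=k^{-1}\mu(\bigcup_{0\le j<k}f^{-j}B)$, which is $\mu(B)$ multiplied by a finite-time extremal index. Let $T^\eps_\delta$ be the unique solution $T$ of
\begin{equation}\label{T}
\int_M\exp\bigl(-T\,I^\eps(B(y,\delta))\bigr)\,d\mu(y)=\delta^d .
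\end{equation}

\begin{theorem}\label{main}
Assume \textup{(a1)} and \textup{(a2)}. There are $c,C>0$ and a set $\mathcal E\subset(0,\frac12)$ with
\begin{equation}\label{thin}
\int_{\mathcal E}\frac{d\delta}{\delta\log(1/\delta)}<\infty
\end{equation}
such that the following hold for every $0<\eps\le1$.
\begin{enumerate}
\item[(i)] $c\eps^{-2}\delta^{-d}\log(1/\delta)\le T^\eps_\delta\le C\eps^{-2}\delta^{-d}\log(1/\delta)$ for all small $\delta$.
\item[(ii)] $\limsup_{\delta\to0}\E_\mu(\tau^\eps_\delta)/T^\eps_\delta=1$.
\item[(iii)] As $\delta\to0$ outside $\mathcal E$, $\tau^\eps_\delta/T^\eps_\delta\to1$ in $L^r(\mu)$ for every $r<\infty$.
\item[(iv)] If $\log(1+R_\nu)\in L^1(\mu)$ for every $\nu$, in particular under \textup{(b1)}, then we can take $\mathcal E=\emptyset$, and $\tau^\eps_\delta/T^\eps_\delta\to1$ almost surely.
\end{enumerate}
\end{theorem}

By \eqref{thin}, $\mathcal E$ has logarithmic density zero at $0$. For each $\eps$ and all small $\delta\notin\mathcal E$ we obtain $c\eps^{-2}\le\E_\mu(\tau^\eps_\delta)/\E_\mu(\tau_\delta)\le C\eps^{-2}$. To identify the constants, let
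\[
\Phi(\eps)=\sup_{\theta\ge0}\bigl(1-e^{-\theta}-(1-\eps)\theta\bigr)=\eps+(1-\eps)\log(1-\eps)\in[\eps^2/2,\eps^2].
\]

\begin{theorem}\label{constant}
Assume in addition \textup{(b2)} and \textup{(b3)}. Then
\[
\lim_{\delta\to0}\frac{T^\eps_\delta}{\delta^{-d}\log(1/\delta)}=\frac{d}{\Phi(\eps)\,\omega_d\min\rho}.
\]
\end{theorem}

So under (b1)--(b3) the limit asked about in \cite{JT1} exists, and the ratio of the blanket time to the cover time tends to $1/\Phi(\eps)$.

\begin{theorem}\label{gumbel}
Assume \textup{(a1)}, \textup{(a2)}, \textup{(b1)--(b4)}, and that $\mu$ is normalised volume. Put
\[
v_\delta=\frac{\omega_d\delta^d}{\vol M},\qquad
a_d=\frac1{d!}\Bigl(\frac{\sqrt\pi\,\Gamma(1+d/2)}{\Gamma((d+1)/2)}\Bigr)^{d-1},\qquad
m_\delta=\log\frac1{v_\delta}+d\log\log\frac1{v_\delta}+\log a_d .
\]
Then for every $u\in\mathbb R$,
\begin{equation}\label{G}
\lim_{\delta\to0}\mu\bigl(v_\delta\tau_\delta-m_\delta\le u\bigr)=\exp(-e^{-u}).
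\end{equation}
\end{theorem}

\section{Decoupling the past from the future}\label{decoupling}

Given a finite family $\B$ of balls and an interval $J\subset\mathbb Z$, let $\F_J$ be the $\sigma$-algebra on $\hat M$ generated by the events $\{x_j\in B\}$ with $j\in J$ and $B\in\B$.

\begin{theorem}\label{dec}
For each $K\in\mathbb N$ there are $\nu=\nu(K)$ and $c>0$ such that the following holds for all large $n$. If $\#\B\le e^{cn}$, $m\ge0$, and $H:\hat M\times\hat M\to[0,1]$ is $\F_{[-m,0]}\otimes\F_{[n,(K+1)n]}$-measurable, then
\[
\int_{\{R_\nu\le n\}}H(x,x)\,d\mu(x)\le\iint H(y,z)\,d\mu(y)\,d\mu(z)+e^{-cn}.
\]
\end{theorem}

Applying this to $H$ and $1-H$ gives
\begin{equation}\label{twosided}
\Bigl|\int H(x,x)\,d\mu-\iint H\,d\mu\,d\mu\Bigr|\le\mu(R_\nu>n)+e^{-cn}.
\end{equation}

For the proof we may assume $m\ge n$; no constant will depend on $m$. Set
\[
N=(K+1)n,\quad \beta=\min\Bigl\{\frac\lambda{20},\frac\gamma{3d+4}\Bigr\},\quad \nu=\frac{\alpha\beta}{200(K+2)},\quad s=e^{-\beta n},\quad\kappa=s^{\alpha/20},
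\]
and for $-m\le j\le N$ set
\[
\ell_j=e^{\nu(n+|j|)},\qquad\sigma_j=s^{1/4}e^{\lambda\min\{j,0\}/4}.
\]
Note that $\ell_N=\kappa^{-1/10}$. Let $\Lambda=\{R_\nu\le n\}$. For $x\in\Lambda$ we have $|\xi|/2\le\|\xi\|_{f^jx}\le\ell_j|\xi|$.

\subsection{Coordinates along an orbit}
Fix $x\in\Lambda$ and $-m\le a<b\le N$. Write $E^u_j$ and $E^{cs}_j$ for the spaces at $f^jx$, and $J_{a,b}=|\det(Df^{b-a}|E^u_a)|$. Let $\varsigma_j$ be the volume of the parallelepiped spanned by orthonormal bases of $E^u_j$ and $E^{cs}_j$. This is also the Jacobian of each of the orthogonal projections $E^{cs}_j\to(E^u_j)^\perp$ and $E^u_j\to(E^{cs}_j)^\perp$.

The \emph{tube} $\mathcal T$ consists of the orbit segments $z=(z_j)_{a\le j\le b}$ with $\dist(z_j,x_j)<10\sigma_j$ for all $j$. We identify a set of segments with the corresponding subset of $\hat M$; its measure is the measure in $M$ of the set of initial points $z_a$. For $z\in\mathcal T$ write $\xi_j=\exp_{x_j}^{-1}z_j=u_j+v_j\in E^u_j\oplus E^{cs}_j$ and define
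\[
\Theta(z)=(v_a,u_b)\in E^{cs}_a\times E^u_b .
\]
For $(v,w)\in E^{cs}_a\times E^u_b$ put $p_j=\ell_ae^{\nu(j-a)}|v|+\ell_be^{-\lambda(b-j)}|w|$.

\begin{lemma}\label{coords}
\textup{(i)} $\Theta$ is injective, and its image contains every $(v,w)$ such that $p_j\le\sigma_j$ for all $j$.

\textup{(ii)} If $\Theta(z)=(v,w)$ then $|\xi_j|\le4p_j$ for all $j$, and
\[
|u_a|\le2\kappa^4|v|+2\ell_be^{-\lambda(b-a)}|w|,\qquad|v_b|\le2\kappa^4|w|+2\ell_ae^{\nu(b-a)}|v|.
\]

\textup{(iii)} For Borel $A\subset\mathcal T$, $\mu(A)=(1+O(\kappa^4))\,\rho(x_a)\,\varsigma_aJ_{a,b}^{-1}\,\mathrm{Leb}(\Theta A)$.
\end{lemma}

\begin{proof}
We use Perron's method. Write $F_j=\exp^{-1}_{x_{j+1}}\circ f\circ\exp_{x_j}=D_{x_j}f+g_j$. Multiply $g_j$ by a bump function which equals $1$ for $|\xi|\le10\sigma_j$ and $0$ for $|\xi|\ge20\sigma_j$. Now $F_j$ is globally defined, $g_j(0)=0$, and in the Lyapunov norms $\|Dg_j\|\le e_j:=C\ell_j\sigma_j^\alpha$. Since $2\nu<\alpha\lambda/4$,
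\begin{equation}\label{sum}
\sum_j\ell_je_j\le CN\kappa^{5-1/5}\le\kappa^4 .
\end{equation}
A sequence $(\xi_j)$ satisfies $\xi_{j+1}=F_j\xi_j$, $v_a=v$ and $u_b=w$ if and only if
\begin{equation}\label{perron}
v_j=Df^{j-a}v+\sum_{i=a}^{j-1}Df^{j-i-1}g_i^{cs}(\xi_i),\qquad
u_j=Df^{j-b}w-\sum_{i=j}^{b-1}Df^{j-i-1}g_i^u(\xi_i).
\end{equation}
For any positive weights with $e^\nu\le q_{j+1}/q_j\le e^\lambda$, the right-hand side is $\kappa^4$-Lipschitz in the norm $\max_j\|\xi_j\|/q_j$. So there is exactly one solution, which is zero if $(v,w)=0$. Otherwise we can take $q_j=p_j$, and this gives $\|\xi_j\|\le2p_j$. This proves (i) and the first part of (ii). For the rest of (ii), insert $\|\xi_i\|\le2p_i$ into \eqref{perron} and use \eqref{sum} together with
\[
e^{-\lambda(i-a)}p_i\le\ell_i|v|+\ell_be^{-\lambda(b-a)}|w|,\qquad
e^{\nu(b-i)}p_i\le\ell_ae^{\nu(b-a)}|v|+\ell_i|w|.
\]

The Jacobian of $(v_a,u_a)\mapsto(v_a,u_b)$ is $|\det\partial u_b/\partial u_a|$. Each $DF_j$ preserves the cone $\|v\|\le\|u\|$, so the successive images of $E^u_a$ are graphs over $E^u_j$ of slope at most $1$. On such a graph, $DF_j$ acts in the $u$-coordinate as $Df\circ(\mathrm{Id}+O(e_j))$. So the Jacobian is $J_{a,b}\prod_j(1+O(e_j))$. Finally, $\mu$ has density $(1+O(\sigma_a^\alpha))\rho(x_a)\varsigma_a$ with respect to $dv_a\,du_a$. This proves (iii).
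\end{proof}

\subsection{Boxes}
Let $r_-=s^2e^{-\lambda m/2}$. We use three choices of $(a,b,r,r')$, labelled $-$, $+$ and $*$ respectively:
\[
(-m,0,r_-,s),\qquad(n,N,s,s^{1/2}),\qquad(-m,N,r_-,s^{1/2}).
\]
In each case $p_j\le\kappa\sigma_j$ whenever $|v|\le r$ and $|w|\le r'$, and
\[
\ell_be^{-\lambda(b-a)}r'\le\kappa^4r,\qquad\ell_ae^{\nu(b-a)}r\le\kappa^4r'.
\]
These follow from $s\le\kappa^{20}$, $e^{-\lambda n}\le s^{20}$, $\ell_N=\kappa^{-1/10}$ and $\ell_{-m}e^{\nu(N+m)}r_-\le s^{3/2}e^{-\lambda m/4}$.

Put $t=\max\{|v|/r,|w|/r'\}$. By Lemma \ref{coords}, every $(v,w)$ with $t\le10$ is in the image of $\Theta$, and $\Theta(z)=(v,w)$ implies
\begin{equation}\label{flat}
|\xi_j|\le4t\kappa\sigma_j,\qquad|\xi_a-v|\le4t\kappa^4r,\qquad|\xi_b-w|\le4t\kappa^4r'.
\end{equation}
In particular, if $z\in\mathcal T$, $|\xi_a|\le5r$ and $|\xi_b|\le5r'$, then $t\le6$.

For $y\in\hat M$ and $1\le q\le2$ define the box
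\[
P_q(y)=\bigl\{z:\dist(z_a,y_a)<qr,\ \dist(z_b,y_b)<qr',\ \dist(z_j,y_j)<\sigma_j\text{ for }a\le j\le b\bigr\},
\]
and write $P=P_1$. Boxes make no reference to the Oseledets splitting, and $z\in P(y)$ if and only if $y\in P(z)$.

Suppose $x\in\Lambda\cap P(y)$. Exponential charts distort distances by a factor $1+O(s^{1/2})$ on balls of radius $O(s^{1/2})$. So by \eqref{flat}, $\Theta P_q(y)$ lies between the two products of balls centred at $\Theta(y)$ with radii $(q\pm C\kappa^4)r$ and $(q\pm C\kappa^4)r'$. With $\omega=\omega_{d_c}\omega_{d_u}$, Lemma \ref{coords}(iii) gives
\begin{equation}\label{volume}
\mu(P(y))=(1+O(\kappa^4))V(x),\qquad V(x):=\omega\rho(x_a)\varsigma_aJ_{a,b}^{-1}\,r^{d_c}(r')^{d_u}.
\end{equation}

\begin{lemma}\label{key}
For all $y,z\in\hat M$,
\[
\mu\bigl(\Lambda\cap P^-(y)\cap P^+(z)\bigr)\le(1+C\sqrt\kappa)\,\mu(P^-(y))\,\mu(P^+(z)).
\]
\end{lemma}

\begin{proof}
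Let $A=\Lambda\cap P^-(y)\cap P^+(z)$, which we may assume is non-empty. Let $X\subset A$ be a maximal $s^{1/4}$-separated set for $\max_{0\le j\le n}\dist(x_j,x'_j)$. Each $x'\in A$ lies in the tube over $[-m,N]$ of some $x\in X$. Moreover $\dist(x'_{-m},y_{-m})<r_-$ and $\dist(x'_N,z_N)<s^{1/2}$. By \eqref{flat} and Lemma \ref{coords}(iii), the part of $A$ in this tube has measure at most $(1+C\kappa^4)V^*(x)$. Since $J_{-m,N}=J_{-m,0}J_{0,n}J_{n,N}$,
\[
\frac{V^*(x)}{V^-(x)V^+(x)}=\frac1{\omega s^d\rho(x_n)\varsigma_n(x)J_{0,n}(x)}=:\Delta(x).
\]
By \eqref{volume} it therefore suffices to prove that $\sum_{x\in X}\Delta(x)\le1+C\sqrt\kappa$.

Take $q=1+\sqrt\kappa$ and consider the subsets of $M$
\[
D^-=\{y'_0:y'\in P^-_q(y)\},\qquad D^+=\{z'_n:z'\in P^+_q(z)\}.
\]
Let $x\in X$. By \eqref{flat} and the description of $\Theta P_q$ above, $\exp_{x_0}^{-1}D^-$ is within Hausdorff distance $C\kappa^4s$ of a disc of radius $qs$ in $E^u_0$. This disc contains every vector of $E^u_0$ of length at most $\sqrt\kappa\,s/2$. The same statements hold for $\exp_{x_n}^{-1}D^+$ and $E^{cs}_n$.

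Put $h=\kappa s$. Choose $(\kappa h)^{-1}$-Lipschitz functions $\phi^\pm:M\to[0,1]$ which equal $1$ within distance $(1+\kappa)h$ of $D^\pm$ and vanish beyond distance $(1+2\kappa)h$. Then
\[
\int\phi^-d\mu\le(1+C\sqrt\kappa)\,\omega\rho(y_0)s^{d_u}h^{d_c},\qquad
\int\phi^+d\mu\le(1+C\sqrt\kappa)\,\omega\rho(z_n)s^{d_c}h^{d_u}.
\]
The choice of $\beta$ gives $e^{-\gamma n}(\kappa h)^{-2}\le s^{3d+1}\le\kappa s^dh^d$. So by (a2),
\begin{equation}\label{mixed}
\int\phi^-\cdot\phi^+\circ f^n\,d\mu\le(1+C\sqrt\kappa)\,\omega^2\rho(y_0)\rho(z_n)s^dh^d .
\end{equation}

For $x\in X$ use the coordinates over $[0,n]$ to define
\[
U_x=\Theta^{-1}\bigl\{(v,w):\dist(v,E^u_0)\le h,\ \dist(w,E^{cs}_n)\le h\bigr\}.
\]
These pairs satisfy $|v|\le\ell_0h$ and $|w|\le\ell_nh$, so $p_j\le2\kappa^{4/5}s$. Hence they all lie in the image of $\Theta$, and $|\xi_j|\le8\kappa^{4/5}s$ on $U_x$. In particular the sets $U_x$ are disjoint. On $U_x$ we also have $\dist(\xi_0,E^u_0)\le h$ and $\dist(\xi_n,E^{cs}_n)\le h$, so the integrand in \eqref{mixed} equals $1$ there. Now $\mathrm{Leb}(\Theta U_x)=\omega h^d/(\varsigma_0\varsigma_n)$, so
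\[
\mu(U_x)=(1+O(\kappa^4))\,\omega^2\rho(x_0)\rho(x_n)s^dh^d\,\Delta(x).
\]
Since $\rho(x_0)\rho(x_n)=(1+O(s^\alpha))\rho(y_0)\rho(z_n)$, summing over $X$ and comparing with \eqref{mixed} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
Let $\Lambda'$ be the set of $x\in\Lambda$ with $\dist(x_j,\partial B)\ge\sigma_j$ for all $B\in\B$ and $-m\le j\le N$. Then $\mu(\Lambda\setminus\Lambda')\le CNs^{1/4}\#\B$. For $x\in\Lambda'$, $H$ is constant on $P^-(x)\times P^+(x)$. Applying \eqref{volume} to the boxes of $x$, $y$ and $z$ gives
\[
H(x,x)\le(1+C\kappa^4)\int_{P^-(x)}\int_{P^+(x)}\frac{H(y,z)}{\mu(P^-(y))\,\mu(P^+(z))}\,d\mu(z)\,d\mu(y).
\]
Integrate over $\Lambda'$, and use Fubini's theorem, the symmetry of the boxes and Lemma \ref{key}. This gives $\int_{\Lambda'}H(x,x)\,d\mu\le(1+C\sqrt\kappa)\iint H\,d\mu\,d\mu$. The theorem follows with $c=\alpha\beta/50$.
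\end{proof}

\section{Return time estimates}\label{return}

This section does not use Pesin theory. We begin with what (a2) gives directly.

\begin{lemma}\label{blocks}
There is $C_0\in\mathbb N$ such that the following holds for all large $t$. If $\#\B\le e^t$ and $G:\hat M\to[0,1]$ is $\F_{[0,t)}$-measurable, then $|\mathrm{Cov}(G,G\circ f^h)|\le e^{-t}$ for all $h\ge C_0t$.
\end{lemma}

\begin{proof}
Regard $G$ as a function on $M$. Outside a set of measure $Cte^{-2t}$, the first $t$ iterates stay at distance more than $e^{-3t}$ from the boundaries of the balls. There $G$ is $e^{Ct}$-Lipschitz. Extend this restriction to a function $M\to[0,1]$ with the same Lipschitz constant and apply (a2).
\end{proof}

The next lemma will give uniform integrability. Let $\mathcal A$ be a finite family of non-negative $\F_{\{0\}}$-measurable functions with positive integrals, and put
\[
p(t,a)=\mu\Bigl(\sum_{0\le j<t}\phi\circ f^j\le at\int\phi\,d\mu\ \text{ for some }\phi\in\mathcal A\Bigr).
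\]

\begin{lemma}\label{doubling}
Given $\eta,r>0$ there are $p_*,t_*,C>0$, independent of $\mathcal A$ and $\B$, with the following property. If $\eta<a\le1$, $t_0\ge\max\{t_*,\log\#\B\}$ and $p(t_0,a)\le p_*$, then $p(t,a-\eta)\le C(t_0/t)^r$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Split $[0,jt)$ into $j>C_0$ blocks of length $t$. Call a block bad if the event defining $p(t,a)$ occurs on it. Either there are at most $C_0$ bad blocks, or two of them start at least $C_0t$ apart. So by Lemma \ref{blocks},
\[
p(jt,a-C_0/j)\le j^2\bigl(p(t,a)^2+e^{-t}\bigr).
\]
Let $j_i=2^i\lceil(2C_0+1)/\eta\rceil$, $t_{i+1}=j_it_i$, $a_0=a$ and $a_{i+1}=a_i-C_0/j_i$. If $p_*$ is small and $t_*$ is large, induction gives $p(t_i,a_i)\le e^{-2^i}/(8j_i^2)$. For $t_{i+1}\le t<t_{i+2}$, a union bound over the complete blocks of length $t_i$ in $[0,t)$ gives $p(t,a-\eta)\le j_ij_{i+1}p(t_i,a_i)\le e^{-2^i}$. Since $\log(t_{i+2}/t_0)=O((i+1)^2)$, the lemma follows.
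\end{proof}

Applying (a2) to bump functions gives $C_1$ such that
\begin{equation}\label{far}
\mu\bigl(B(y,\delta)\cap f^{-h}B(y',r)\bigr)\le C\delta^dr^d\qquad(r\ge\delta,\ h\ge C_1L).
\end{equation}
Mixing also limits the short returns to every ball, including balls at periodic points.

\begin{lemma}\label{short}
If $B$ has radius in $[\delta/2,\delta]$, then $\sum_{1\le h\le\delta^{-d}}\mu(B\cap f^{-h}B)\le C\delta^d$. Consequently $\E_\mu(S_n(B)^2)\le Cn\delta^d$ for $n\le\delta^{-d}$.
\end{lemma}

\begin{proof}
Let $c_1<C_1$ be a small constant. Suppose $1\le h\le c_1L$ and $B\cap f^{-h}B\ne\emptyset$. Let $g$ denote $f^h$ in normal coordinates at the centre $y$ of $B$. The $C^{1+\alpha}$ norm of $f^h$ is at most $e^{Ch}$, so for small $c_1$ we have
\[
|g(0)|\le\delta^{3/4},\qquad\|Dg(\xi)-Dg(0)\|\le\delta^{\alpha/4}\quad(|\xi|\le\sqrt\delta).
\]
We claim that $\|Dg(0)\|>e^{\chi_0h}$, where $\chi_0=1/(20C_1)$. If not, let $j=\lceil C_1L/h\rceil$. For $|\xi|\le\delta$ and $i\le j$, induction gives
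\[
|g^i\xi|\le(i+1)(e^{\chi_0h}+\delta^{\alpha/4})^i\delta^{3/4}\le CL\delta^{3/4-1/10}<\sqrt\delta .
\]
So $f^{jh}B\subset B(y,\sqrt\delta)$, which contradicts \eqref{far}.

On $B$ the map $g$ is within $\delta$ of its affine part. By the claim, $B\cap f^{-h}B$ lies in a slab of width $4e^{-\chi_0h}\delta$, so it has measure at most $Ce^{-\chi_0h}\delta^d$. Thus $\E_\mu(S_n(B)^2)\le CL\delta^d$ for $n\le c_1L$. By Minkowski's inequality the same holds, with a larger $C$, for $n=2\lceil C_1L\rceil$. Since $\E_\mu(S_n(B)^2)\ge n\sum_{1\le h\le n/2}\mu(B\cap f^{-h}B)$, this bounds the sum over $h\le C_1L$. The remaining terms are bounded by \eqref{far}.
\end{proof}

\begin{lemma}\label{psi}
Let $B,B'$ have radii in $[\delta/2,\delta]$.
\begin{enumerate}
\item[(i)] $|\Psi_B''|\le C\delta^d$. For $\eps<1$ the supremum defining $I^\eps(B)$ is attained at a point $\theta$ with $\Psi'_B(\theta)=(1-\eps)\mu(B)$ and $c\eps\le\theta\le\log\frac1{1-\eps}$. For $\eps=1$ it is attained at $\theta=\infty$.
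\item[(ii)] $c\eps^2\delta^d\le I^\eps(B)\le\Phi(\eps)\mu(B)$, and $I^\eps(B)\ge\Phi(\eps)\mu(B)-\sum_{h=1}^k\mu(B\cap f^{-h}B)$.
\item[(iii)] $|I^\eps(B)-I^\eps(B')|\le2\mu(B\triangle B')$.
\item[(iv)] For $L^3\le n\le\delta^{-d}$ and $\theta\in[0,\infty]$,
\[
\E_\mu\bigl(e^{-\theta S_n(B)}\bigr)\le1-n\Psi_B(\theta)+Cn\delta^d(L^{-1}+n\delta^d).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Psi_B$ is concave, with $\Psi_B(0)=0$, $\Psi_B'(0)=\mu(B)$ and $0\le\Psi_B'(\theta)\le e^{-\theta}\mu(B)$. Lemma \ref{short} gives $|\Psi_B''|\le C\delta^d$. These facts imply (i) and the first part of (ii). For the second part, use $\Psi_B(\theta)\ge(1-e^{-\theta})\mu(S_k(B)>0)/k$ and the Bonferroni inequality
\begin{equation}\label{bonf}
\mu(S_n(A)>0)\ge n\Bigl(\mu(A)-\sum_{h=1}^n\mu(A\cap f^{-h}A)\Bigr).
\end{equation}
For (iii), note that $|\Psi_B-\Psi_{B'}|\le\mu(B\triangle B')$, and that $(1-\eps)\theta\le1$ at the maximisers.

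For (iv), let $G_j=(1-e^{-\theta S_k(B)})\circ f^{jk}$ for $0\le j<\lfloor n/k\rfloor$. Then
\[
e^{-\theta S_n(B)}\le\prod_j(1-G_j)\le1-\sum_jG_j+\sum_{i<j}G_iG_j .
\]
The first sum has mean $n\Psi_B(\theta)+O(k\delta^d)$. The second is at most the number of pairs of visits to $B$ in different blocks. At most $hn/k$ pairs of times at distance $h$ lie in different blocks. So by Lemma \ref{short} and \eqref{far}, the second sum has mean at most $C(Ln/k)\delta^d+Cn^2\delta^{2d}$.
\end{proof}

Theorem \ref{main}(i) follows from Lemma \ref{psi}(ii) and \eqref{T}. We will also need a continuity property. Fix $\eps$, and suppose that $\delta$ and $1-\eps$ are multiplied by factors $1+O(\eta)$. By Lemma \ref{psi}(i) and (iii), $I^\eps(B(y,\delta))$ changes by $O(\eta\delta^d)$ if $k$ is kept fixed. The change in $k$ contributes a further $O(\delta^d/L)$. Hence
\begin{equation}\label{cont}
T^\eps_\delta\text{ changes by a factor }1+O(\eta)+o(1).
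\end{equation}

\section{Hitting estimates for many balls}\label{hit}

Let $\B$ be a family of at most $\delta^{-d-1}$ balls with radii in $[\delta/2,\delta]$. Given numbers $\theta_B\in[0,\infty]$ and $c_B>0$, write $\psi_B=\Psi_B(\theta_B)=O(\delta^d)$ and
\[
w_B(t)=c_B\exp\bigl(t\psi_B-\theta_BS_t(B)\bigr),\qquad W(t)=\sum_{B\in\B}w_B(t).
\]
We show that $W$ is almost constant on a logarithmic scale, as long as no single ball dominates. Put
\[
R=R_{\nu(1)},\qquad e(\delta)=\delta^d\int_{\{R\le\delta^{-d}\}}R\,d\mu .
\]

\begin{proposition}\label{weights}
Given $A,\eta>0$ there are $\nu,c,C>0$ such that the following hold for small $\delta$, for all data as above and all $T\le A\delta^{-d}L$.
\begin{enumerate}
\item[(i)] Outside a set of measure $C\delta^c+C\mu(R_\nu>c\delta^{-d})$, we have $W(t)\le\delta^{-\eta}W(0)$ for all $t\le T$.
\item[(ii)] Suppose the balls are disjoint. Outside a set of measure $C\delta^c+C\mu(R>c\delta^{-d})+CLe(\delta)$, the following implication holds. If $w_B(t)\le\delta^{2\eta}W(0)$ for all $B$ and all $t\le T$, then $W(t)\ge\delta^\eta W(0)$ for all $t\le T$.
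\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix a large $K$, and let $n=\lfloor K^{-2}\delta^{-d}\rfloor$ and $t_i=i(K+1)n$. At most $2AKL$ of the $t_i$ lie in $[0,T]$. Ignoring the visits during $[t_i,t_i+n)$ gives
\[
\frac{W(t_{i+1})}{W(t_i)}\le X_i:=\sum_B\frac{w_B(t_i)}{W(t_i)}\exp\bigl((K+1)n\psi_B-\theta_BS_{Kn}(B)\circ f^{t_i+n}\bigr)\le2 .
\]
By Lemma \ref{psi}(iv), each exponential has mean at most $1+C_2K^{-2}$, where $C_2$ does not depend on $K$. Let $\bar X_i=\E_\mu(X_i\mid\F_{[0,t_i)})$ and $\Delta_i=(\bar X_i-1-C_2K^{-2})_+$. Apply \eqref{twosided}, shifted by $t_i$, to $\frac12X_i\1_{\{\Delta_i>0\}}$. Here the weights and the indicator are functions of the past, and the exponentials are functions of the future. We obtain
\[
\E_\mu(\Delta_i)\le2\mu(R_{\nu(K)}>n)+2e^{-cn}.
\]
For $t_j\le T$,
\[
\log\frac{W(t_j)}{W(0)}\le\sum_{i<j}(X_i-1)\le\frac{2AC_2L}K+\sum_{i<j}\Delta_i+\sum_{i<j}(X_i-\bar X_i).
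\]
(If $W(t_i)=0$ then $W$ stays zero, and we set $X_i=0$.) Choose $K$ so that the first term is at most $\eta L/4$. By Markov's inequality, the second exceeds $\eta L/4$ for some $j$ with probability at most $C\max_i\E_\mu(\Delta_i)$. The third is a martingale with $O(L)$ bounded increments. By Azuma's inequality it exceeds $\eta L/4$ for some $j$ with probability at most $C\delta^c$. Since $W(t)\le2W(t_j)$ for $t_j\le t\le t_{j+1}$, this proves (i).

(ii) Now no visit may be ignored, so we compare each block with the weights from one block earlier. Fix a small $b>0$, choose a multiple $n$ of $k$ with $n\sim b\delta^{-d}$, and let $t_i=in$. Put $Y_B=1-e^{-\theta_BS_n(B)}$. We first show that for any fixed probability vector $(p_B)$ with $\max p_B\le\delta^\eta$,
\begin{equation}\label{conc}
\mu\Bigl(\sum_Bp_BY_B>\sum_Bp_Bn\psi_B+b^2\Bigr)\le\delta^{\eta/2}.
\end{equation}
Let $G=\sum_Bp_B(1-e^{-\theta_BS_k(B)})$. Then $\sum_Bp_BY_B\le\sum_{0\le j<n/k}G\circ f^{jk}$, and the latter sum has mean $\sum_Bp_Bn\psi_B$. As the balls are disjoint, $G\le k\delta^\eta$. So by Lemma \ref{blocks} the variance of the sum is at most $C(n/k)\E_\mu(G^2)+n^2e^{-k}\le Ck\delta^\eta$. Chebyshev's inequality gives \eqref{conc}.

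Write $w_{B,i}=w_B(t_i)$ and $W_i=W(t_i)$, with $w_{B,-1}=w_{B,0}$ and $W_{-1}=W_0$. Consider the implication
\begin{equation}\label{step}
\max_Bw_{B,i-1}\le\delta^\eta W_{i-1}\ \Longrightarrow\ \sum_Bw_{B,i-1}\,Y_B\circ f^{t_i}\le\sum_Bw_{B,i-1}n\psi_B+b^2W_{i-1}.
\end{equation}
For $i=0$ it fails with probability at most $\delta^{\eta/2}$. For $i\ge1$, Theorem \ref{dec} with $K=1$ and \eqref{conc} show that it fails on a subset of $\{R\circ f^{t_{i-1}}\le n\}$ of measure at most $2\delta^{\eta/2}$. So \eqref{step} holds for all $t_i\le T$ outside a set of measure $CL\delta^{\eta/2}+\mu(\max_{0\le t\le T}R\circ f^t>n)$.

An orbit along which $R$ rises from at most $n/2$ to more than $n$ spends at least $n/2-1$ steps in $\{n/2<R\le n\}$. By Markov's inequality,
\[
\mu\Bigl(\max_{0\le t\le T}R\circ f^t>n\Bigr)\le\mu(R>n/2)+CL\,\mu(n/2<R\le n)\le\mu(R>n/2)+CLe(\delta).
\]

It remains to treat an orbit which satisfies \eqref{step} and the hypothesis in (ii). The implied constants below do not depend on $b$. Let $t_i\le T$, and suppose inductively that $W_{i-1}\ge\delta^\eta W_0$ and $W_i\ge(1-b)W_{i-1}$. Then the premise of \eqref{step} holds. Since $w_{B,i}\le(1+O(b))w_{B,i-1}$, we have
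\[
w_{B,i+1}=e^{n\psi_B}w_{B,i}(1-Y_B\circ f^{t_i})\ge(1+n\psi_B)w_{B,i}-(1+O(b))\,w_{B,i-1}\,Y_B\circ f^{t_i}
\]
and
\[
\sum_B(w_{B,i-1}-w_{B,i})_+\le(1+O(b))W_{i-1}-W_i=O(b)W_{i-1}.
\]
Sum the first inequality over $B$, and use \eqref{step}, the second inequality and $n\psi_B=O(b)$. This gives $W_{i+1}\ge W_i-O(b^2)W_{i-1}\ge(1-O(b^2))W_i$. There are at most $2AL/b$ steps. So for small $b$ we get $W_{i+1}\ge(1-b)W_i$ and $W_{i+1}\ge2\delta^\eta W_0$, and the induction continues. Finally, $W(t)\ge W_{i+1}/2$ for $t_i\le t\le t_{i+1}$.
\end{proof}

\section{Expected cover and blanket times}\label{expected}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eps$, on which constants may now depend, and a small $\eta>0$. For a given time $T$ we take $c_B=e^{-TI^\eps(B)}$ and let $\theta_B$ be the maximiser from Lemma \ref{psi}(i). Then
\begin{equation}\label{w}
w_B(t)=\exp\bigl(-(T-t)I^\eps(B)-\theta_BD_B(t)\bigr),\qquad D_B(t):=S_t(B)-(1-\eps)t\mu(B).
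\end{equation}

\emph{Upper bound.} Let $T=\lceil(1+\eta)T^\eps_\delta\rceil$. For a small $\xi>0$, let $\B$ consist of the balls of radius $(1-\xi)\delta$ centred on a maximal $\xi\delta$-separated set. Every ball $B'$ of radius $\delta$ contains some $B\in\B$, and $\mu(B'\setminus B)\le C\xi\delta^d$. By Lemma \ref{psi}(ii), (iii) and \eqref{T},
\[
W(0)\le C(\xi\delta)^{-d}\delta^{-C\xi}\int e^{-TI^\eps(B(y,\delta))}d\mu(y)\le C\xi^{-d}\delta^{c\eta-C\xi}.
\]
If $\tau^\eps_\delta>T$ then
\begin{equation}\label{deficit}
S_T(B)\le(1-\eps)T(\mu(B)+C\xi\delta^d)\quad\text{for some }B\in\B .
\end{equation}
By \eqref{w}, this forces $W(T)\ge\delta^{C\xi}$. For small $\xi$ we then have $W(T)>\delta^{-c\eta/2}W(0)$. So the probability of \eqref{deficit} is bounded as in Proposition \ref{weights}(i), and tends to zero.

\emph{Lower bound for $\eps=1$.} Let $T=\lfloor(1-\eta)T^\eps_\delta\rfloor$. Cover $M$ by $\delta$-balls with $\delta$-separated centres, and in each choose a point $y$ minimising $I^\eps(B(y,\delta))$. The resulting balls $B(y,\delta)$ split into boundedly many disjoint families. One of these, $\B$, satisfies
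\[
W(0)\ge c\delta^{-d}\int e^{-TI^\eps(B(y,\delta))}d\mu(y)\ge\delta^{-c\eta}.
\]
This construction works for every $\eps$. For $\eps=1$, \eqref{w} gives $w_B(t)\le1$ for $t\le T$. By Proposition \ref{weights}(ii), $W(T)>0$ outside the exceptional set. Then some ball is unvisited, so $\tau_\delta>T$.

\emph{Lower bound for $\eps<1$.} Take $\eps'\in(\eps,1)$ close to $\eps$. Define $T$, $\B$, $w_B$ and $D_B$ as in the previous step, with $\eps'$ in place of $\eps$. Let $h>0$ be small. By Lemma \ref{psi}(i) and Taylor's theorem, replacing $\theta_B$ by $\theta_B\pm h$ multiplies $w_B(t)$ by $\exp(\mp hD_B(t)+O(h^2L))$. Two applications of Proposition \ref{weights}(i) therefore give, outside the exceptional sets,
\[
\sum_Bw_B(t)e^{h|D_B(t)|}\le2\delta^{-Ch^2}W(0)\qquad(t\le T).
\]
So for small $h$, the balls with $|D_B(t)|>\sqrt h\,L$ have total weight at most $\delta^{h^2}W(0)$. By \eqref{w}, each other ball has weight at most $\delta^{-C\sqrt h}\le\delta^{h^2}W(0)$. Proposition \ref{weights}(ii) now gives $W(t)\ge\delta^{h^2/2}W(0)$. Hence for every $t\le T$ some ball satisfies
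\[
S_t(B)\le(1-\eps')t\mu(B)+\sqrt h\,L .
\]
If $h$ is small and $t\ge T^1_\delta/2$, the right-hand side is at most $(1-\eps)t\mu(B)$. If $t<T^1_\delta/2$, some ball is unvisited by the previous step. So $\tau^\eps_\delta>T$, and by \eqref{cont} we can arrange that $T\ge(1-2\eta)T^\eps_\delta$.

\emph{Moments.} Take the family $\B$ from the upper bound, with $\xi$ small, and let $\mathcal A=\{\1_B:B\in\B\}$. The estimate for \eqref{deficit}, with $\eps/4$ in place of $\eps$, gives $t_0\asymp\delta^{-d}L$ with $p(t_0,1-\eps/4)\to0$. By Lemma \ref{doubling}, for every $r$ and all small $\delta$,
\[
\mu(\tau^\eps_\delta>t)\le p(t,1-\eps/2)\le C(t_0/t)^r\qquad(t\ge t_0).
\]
So $\tau^\eps_\delta/T^\eps_\delta$ is bounded in every $L^r$ as $\delta\to0$.

\emph{The exceptional scales.} By Fubini's theorem $\int_0^1e(\delta)\,d\delta/\delta\le1/d$, even though $R$ need not be integrable. Choose a positive function $g$ with $g(\delta)\to0$ as $\delta\to0$ so slowly that $e/g$ is still integrable against $d\delta/\delta$. Then $\mathcal E=\{\delta<\frac12:Le(\delta)>g(\delta)\}$ satisfies \eqref{thin}. Outside $\mathcal E$, all the error terms in Proposition \ref{weights} tend to zero. With the moment bounds this proves (iii). It also proves (ii), since the upper bound holds at all scales.

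\emph{Almost sure convergence.} Assume $\log(1+R_\nu)\in L^1$ for all $\nu$, and let $\delta_j=e^{-\eta j}$. Then
\[
\sum_j\mu(R_\nu>c\delta_j^{-d})<\infty,\qquad\sum_jj\,e(\delta_j)\le C\int\bigl(1+\log(1+R)\bigr)d\mu<\infty .
\]
By the Borel--Cantelli lemma, $\tau^\eps_{\delta_j}/T^\eps_{\delta_j}\to1$ almost surely, for each $\eps$. Define $\eps_\pm$ by $1-\eps_\pm=e^{\mp2d\eta}(1-\eps)$. For large $j$ and $\delta_{j+1}\le\delta\le\delta_j$ we have $\tau^{\eps_+}_{\delta_j}\le\tau^\eps_\delta\le\tau^{\eps_-}_{\delta_{j+1}}$. Use \eqref{cont} and let $\eta\to0$ along a sequence. Together with the moment bounds this proves (iv).
\end{proof}

For the remaining theorems write $\Sigma(B,B')=\sum_{1\le h\le\delta^{-1/2}}\mu(B\cap f^{-h}B')$.

\begin{lemma}\label{typical}
Assume \textup{(b2)} and \textup{(b3)}. For each $\eta>0$ there are sets $M_\delta$ with $\mu(M_\delta)=O(\delta^dL^d)$ such that the following holds for small $\delta$. Let $B,B'$ have the same radius in $[\delta/2,\delta]$, and centres within $\delta$ of $M\setminus M_\delta$. Then $\Sigma(B,B)\le\eta\mu(B)$. If moreover \textup{(b4)} holds and $\rho$ is constant, then
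\[
\Sigma(B,B')+\Sigma(B',B)\le(1-c_0+\eta)\mu(B),
\]
where $c_0>0$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
By (b2) and \eqref{far} we can fix $h_0$ so that the terms with $h>h_0$ contribute at most $\eta\mu(B)/3$ to each sum. Let
\[
M_\delta=\{y:\dist(f^hy,y)\le\delta L\text{ for some }1\le h\le2h_0\}.
\]
By (b3), $M_\delta$ lies within $O(\delta L)$ of a fixed finite set, so $\mu(M_\delta)=O(\delta^dL^d)$. The terms of $\Sigma(B,B)$ with $h\le h_0$ vanish. Among the terms of $\Sigma(B,B')+\Sigma(B',B)$ with $h\le h_0$, at most one is non-zero. Indeed, two such terms would make one of the centres return within $O(\delta)$ of itself in at most $2h_0$ steps.

It remains to show that $\mu(B\cap f^{-h}B')\le(1-c_0)\mu(B)$ for every $h\ge1$. By (b2) this holds for $h$ larger than some fixed $h_1$. Let $D=\min\{\|D_yf^h\|:y\in M,\ 1\le h\le h_1\}$, which exceeds $1$ by (b4). For $h\le h_1$, linearising $f^h$ shows that $B\cap f^{-h}B'$ lies in a slab whose width is $1/D+o(1)$ times the diameter of $B$. Such a slab misses a definite proportion of $B$.
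\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
We have $\mu(B(y,\delta))\sim\omega_d\rho(y)\delta^d$ uniformly in $y$. Evaluate the integral in \eqref{T} at $T=ud\,\delta^{-d}L/(\Phi(\eps)\omega_d\min\rho)$, where $u>0$. If $u<1$, then by Lemma \ref{psi}(ii) the open set $\{\rho<u^{-1/2}\min\rho\}$ contributes at least $\delta^{d\sqrt u+o(1)}>\delta^d$. If $u>1$, apply Lemmas \ref{psi}(ii) and \ref{typical} with $\eta$ small. Then $M\setminus M_\delta$ contributes $o(\delta^d)$, and $M_\delta$ contributes $O(\delta^{d+c}L^d)$.
\end{proof}

\section{Fluctuations of the cover time}\label{fluct}

Assume the hypotheses of Theorem \ref{gumbel}. Let $\zeta_0,\zeta_1,\dots$ be independent points with law $\mu$, independent of the orbit $x$, and let $\PP$ be the joint law. Janson \cite[Theorem 1.2]{J} proved that on a closed Riemannian manifold, \eqref{G} holds for the number of points $\zeta_j$ needed to obtain a $\delta$-dense set. Following Lindeberg's method, we replace these points by orbit points one at a time.

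Let $\B$ consist of the $\delta$-balls centred on a $\delta^2$-dense set of cardinality $O(\delta^{-2d})$. For finite $Z\subset M$, let $\mathcal C(Z)=1$ if $Z$ meets every ball of $\B$, and $\mathcal C(Z)=0$ otherwise. Every $\delta$-dense set has $\mathcal C=1$, and every set with $\mathcal C=1$ is $(\delta+\delta^2)$-dense. Changing $\delta$ by $O(\delta^2)$ does not affect the normalisation in \eqref{G}. So it suffices to prove that
\begin{equation}\label{goal}
\E\,\mathcal C(\{x_0,\dots,x_{T-1}\})-\E\,\mathcal C(\{\zeta_0,\dots,\zeta_{T-1}\})\to0\qquad\text{whenever }v_\delta T\sim dL .
\end{equation}
By (b1), if $n\ge\delta^{-c}$ then the error in \eqref{twosided} is $O(\delta^r)$ for every $r$. We denote such errors by $O(\delta^\infty)$.

\begin{lemma}\label{pairs}
There is $0<c_2<1$ such that the following holds for small $\delta$. Let $Z$ consist of $x_0,\dots,x_{t-1}$ and $t'$ of the $\zeta_j$, where $T-3\delta^{-1/2}\le t+t'\le T$. Let $U$ be the union of the balls of $\B$ which miss $Z$. If $\pi$ is $\mu\times\mu$, or is the law of $(x_0,x_h)$ for some $h\ge1$, then
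\[
\int\PP(z\in U,\ z'\in U)\,d\pi(z,z')\le\delta^{d+c_2}.
\]
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. Let $A$ be a union of one or two balls of radius $(1-\eta)\delta$, and suppose that $\mu(S_n(A)>0)\ge nq$ for all $1\le n\le\delta^{-1/2}$. In particular $q\le\mu(A)$. Take $K\ge1/\eta$ and $n=\lfloor\delta^{-1/2}/(K+1)\rfloor$. Applying \eqref{twosided} repeatedly to blocks of length $Kn$, separated by gaps of length $n$, gives
\[
\PP(Z\cap A=\emptyset)\le2e^{-(1-\eta)Tq}+O(\delta^\infty).
\]
For any single ball we can take $q=cv_\delta$, by Lemma \ref{short} and the Cauchy--Schwarz inequality. For balls as in Lemma \ref{typical}, \eqref{bonf} allows $q=(1-C\eta)v_\delta$ for one ball and $q=(1+c_0/2)v_\delta$ for two disjoint balls.

If $z\in U$, then $Z$ misses a ball of radius $(1-\eta)\delta$ centred on a fixed $\eta\delta$-dense subset of $B(z,\delta)$. This subset can be chosen with $O(\eta^{-d})$ points. So, with $c$ and $C$ independent of $\eta$,
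\[
\PP(z\in U,\ z'\in U)\le
\begin{cases}
\delta^c&\text{for all }z,z',\\
\delta^{d-C\eta}&\text{if }z\notin M_\delta,\\
\delta^{d+c}&\text{if }z,z'\notin M_\delta\text{ and }\dist(z,z')>4\delta.
\end{cases}
\]
Since $\mu(M_\delta)=O(\delta^dL^d)$, it is enough to show that $\pi(\dist(z,z')\le4\delta)\le\delta^c$ and then take $\eta$ small.

This is clear for $\mu\times\mu$. For the other measures we iterate a close return, as in \cite{DFL}. Let $c_3>0$ be small. If $h\ge c_3L$, covering $M$ by balls of radius $\sqrt\delta$ and applying (b2) to their doubles gives $\mu(\dist(x_0,x_h)\le\sqrt\delta)\le\delta^c$. If $h<c_3L$, choose a multiple $h'$ of $h$ in $[c_3L,2c_3L]$. Then $\dist(x_0,x_h)\le4\delta$ implies $\dist(x_0,x_{h'})\le e^{Ch'}\delta\le\sqrt\delta$, and the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gumbel}]
Write $\partial_z\mathcal C(Z)=\mathcal C(Z\cup\{z\})-\mathcal C(Z)$ and
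\[
Z_t=\{x_j:0\le j<t\}\cup\{\zeta_j:t<j<T\}.
\]
The difference in \eqref{goal} telescopes to $\sum_{0\le t<T}\E\bigl(\partial_{x_t}\mathcal C(Z_t)-\partial_{\zeta_t}\mathcal C(Z_t)\bigr)$.

Let $n=\lceil\delta^{-c_2/2}\rceil$. Define $Z_t'$ and $Z_t''$ like $Z_t$, but keeping only the $x_j$ with $j\le t-n$ and $j\le t-2n$ respectively. Conditioning on the $\zeta_j$ with $j>t$ and using \eqref{twosided} gives
\[
\E\,\partial_{x_t}\mathcal C(Z_t')=\E\,\partial_{\zeta_t}\mathcal C(Z'_t)+O(\delta^\infty).
\]
Let $U$ be the union of the balls of $\B$ which miss $Z_t''$. If $z\notin U$, then $\partial_z\mathcal C(Z_t)=\partial_z\mathcal C(Z'_t)=0$. If no $x_j$ with $t-n<j<t$ lies in $U$, then $Z_t$ and $Z_t'$ meet the same balls. So the $t$-th term has absolute value at most
\[
\sum_{t-n<j<t}\bigl(\PP(x_j\in U,\ x_t\in U)+\PP(x_j\in U,\ \zeta_t\in U)\bigr)+O(\delta^\infty).
\]
The set $U$ depends on the orbit only up to time $t-2n$. By \eqref{twosided} and Lemma \ref{pairs}, each probability is at most $\delta^{d+c_2}+O(\delta^\infty)$. Summing over $t$ gives $O(Tn\delta^{d+c_2})=O(L\delta^{c_2/2})$, which proves \eqref{goal}.
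\end{proof}

\section{Examples}\label{examples}

In all the examples below, (b1) and (b2) hold by Proposition \ref{verify}. So there are no exceptional scales, and Theorem \ref{main} gives almost sure convergence.

\subsection{Expanding maps and Anosov diffeomorphisms}
Let $f$ be a $C^2$ expanding map with its absolutely continuous invariant measure, or a $C^2$ Anosov diffeomorphism preserving a smooth measure. Exponential mixing is classical (see \cite{B}) and (b3) is clear, so Theorem \ref{constant} applies. If $\mu$ is normalised volume then $|\det Df|\ge1$, and (b4) says only that no $D_yf^h$ is an isometry. So Theorem \ref{gumbel} applies to all volume-preserving expanding maps, and to volume-preserving Anosov diffeomorphisms for which the metric is adapted.

\subsection{Toral automorphisms}
An ergodic automorphism of a flat torus is exponentially mixing \cite{Lin}, even if it has eigenvalues of modulus one. It has spectral radius greater than one, and no eigenvalue is a root of unity. So (b3) and (b4) hold, and all three theorems apply.

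\subsection{Geodesic flows and perturbations of flows}
Let $f$ be the time-$t$ map, $t>0$, of the geodesic flow of a closed negatively curved manifold, with the Sasaki metric and Liouville measure. It is exponentially mixing \cite{Liv}. A non-zero normal Jacobi field with zero initial derivative grows strictly, which gives (b4). For all but countably many $t$ there are no periodic points, and then all three theorems apply.

For a generic volume-preserving Anosov flow in dimension three, Tsujii and Zhang \cite[Theorem 1.4]{TZ} proved that all sufficiently small smooth volume-preserving perturbations of the time-one map are exponentially mixing. These maps have a dominated splitting into three line bundles. So Proposition \ref{verify} applies whatever the sign of the central exponent.

\subsection{Systems which cover more slowly than independent points}\label{slow}
Take a closed hyperbolic surface with a closed geodesic of small length $t$, and let $f$ be the time-$t$ map of its geodesic flow. Every point of the closed orbit is fixed, with derivative $\mathrm{Id}+O(t)$. So if $B=B(y,\delta)$ meets this orbit, then
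\[
I^1(B)\le\mu(B)/k+\mu(f^{-1}B\setminus B)\le Ctv_\delta
\]
for small $\delta$, where $C$ is an absolute constant. Such $y$ form a set of measure comparable to $\delta^2$, while $d=3$. By \eqref{T} and Theorem \ref{main},
\[
\liminf_{\delta\to0}\frac{v_\delta\,\E_\mu(\tau_\delta)}{\log(1/\delta)}\ge\frac1{Ct}.
\]
For independent points the corresponding constant is $3$. So a single closed geodesic can delay covering by an arbitrarily large factor, and (b3) cannot be dropped from Theorem \ref{constant}.

\appendix

\section{Proof of Proposition \ref{verify}}

(i) A continuous function $\phi$ on $\hat M$ is uniformly close to a function of one coordinate $x_{-j}$ which is constant on the atoms of a finite cover by small balls. Apply Lemma \ref{doubling} to a large constant minus this function; its hypothesis holds by the ergodic theorem. This gives
\begin{equation}\label{LD}
\mu\Bigl(\sum_{0\le i<j}\phi\circ f^i>aj\Bigr)=O(j^{-r})\qquad\text{for all }r\text{ and all }a>\int\phi\,d\mu .
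\end{equation}
Choose $j_0$ so that the continuous function $\phi=j_0^{-1}\log\|Df^{j_0}|E^{cs}\|$ has integral less than $\nu$; norms here are Riemannian. By submultiplicativity, $\log\|Df^j|E^{cs}\|\le\sum_{i<j}\phi\circ f^i+C$. So if $t$ is large and $\sup_je^{-\nu j}\|Df^j|E^{cs}\|>e^t$, then the event in \eqref{LD} occurs with $a=\nu$ for some $j\ge ct$. This has probability $O(t^{-r})$ for every $r$. The same argument applies to $\sup_je^{\lambda j}\|Df^{-j}|E^u\|$. The projections onto the two bundles are bounded, so $\mu(\log Q_\nu>t)=O(t^{-r})$ for every $r$. Now (b1) follows from
\[
\mu(R_\nu>n)\le\sum_{j\in\mathbb Z}\mu\bigl(\log Q_\nu>\nu(n+|j|)\bigr).
\]

(ii) Let $B=B(y,\delta)$ and $r=c\min\{1,e^{\chi h}\delta\}$, with $c,\chi>0$ small. First let $f$ be a diffeomorphism whose strong unstable foliation has dimension $p\ge1$. Place $B'$ in the middle of a foliation box of uniform size. By absolute continuity \cite{P}, the conditional measures of $\mu$ on the plaques are uniformly comparable to leaf volume. A plaque which meets $f^hB\cap B'$ contains a disc of radius $r$ lying in $f^hB(y,2\delta)$, while it meets $B'$ in leaf volume $O(\delta^p)$. Integrating over the plaques gives
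\[
\mu(B\cap f^{-h}B')\le C(\delta/r)^p\mu(B(y,2\delta)),
\]
which implies (b2).

If $f$ is expanding, let $\mathcal L$ be its transfer operator with respect to $\mu$. By bounded distortion, $\mathcal L^h\1_B(z)\le C\mathcal L^h\1_{B(y,2\delta)}(z')$ whenever $\dist(z,z')\le r$. Averaging over $z'$ gives $\mathcal L^h\1_B\le C(\delta/r)^d$, and integrating over $B'$ gives (b2). \qed

\begin{thebibliography}{DKR}

\bibitem[BJK]{BJK} B.\ B\'ar\'any, N.\ Jurga, I.\ Kolossv\'ary, \emph{On the convergence rate of the chaos game}, Int. Math. Res. Not. IMRN (2023), no.\ 5, 4456--4500.

\bibitem[BP]{BP} L.\ Barreira, Ya.\ Pesin, \emph{Nonuniform hyperbolicity}, Cambridge University Press, 2007.

\bibitem[B]{B} R.\ Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. \textbf{470}, Springer, 1975.

\bibitem[DLP]{DLP} J.\ Ding, J.R.\ Lee, Y.\ Peres, \emph{Cover times, blanket times, and majorizing measures}, Ann. of Math. \textbf{175} (2012) 1409--1471.

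\bibitem[DFL]{DFL} D.\ Dolgopyat, B.\ Fayad, S.\ Liu, \emph{Multiple Borel--Cantelli lemma in dynamics and MultiLog law for recurrence}, J. Mod. Dyn. \textbf{18} (2022) 209--289.

\bibitem[DKR]{DKR} D.\ Dolgopyat, A.\ Kanigowski, F.\ Rodriguez Hertz, \emph{Exponential mixing implies Bernoulli}, Ann. of Math. \textbf{199} (2024) 1225--1292.

\bibitem[J]{J} S.\ Janson, \emph{Random coverings in several dimensions}, Acta Math. \textbf{156} (1986) 83--118.

\bibitem[JM]{JM} N.\ Jurga, I.D.\ Morris, \emph{How long is the Chaos Game?}, Bull. Lond. Math. Soc. \textbf{53} (2021) 1749--1765.

\bibitem[JT1]{JT1} N.\ Jurga, M.\ Todd, \emph{Cover times in dynamical systems}, arXiv:2204.05008.

\bibitem[JT2]{JT2} N.\ Jurga, M.\ Todd, \emph{Dynamical blanket times}, arXiv:2606.18926.

\bibitem[Lin]{Lin} D.\ Lind, \emph{Dynamical properties of quasihyperbolic toral automorphisms}, Ergodic Theory Dynam. Systems \textbf{2} (1982) 49--68.

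\bibitem[Liv]{Liv} C.\ Liverani, \emph{On contact Anosov flows}, Ann. of Math. \textbf{159} (2004) 1275--1312.

\bibitem[PY1]{PY1} Y.\ Peres, B.\ Yang, \emph{Maximal gaps for dilated lacunary integer sequences}, arXiv:2606.28860.

\bibitem[PY2]{PY2} Y.\ Peres, B.\ Yang, \emph{Maximal volume of convex bodies avoiding random points and lacunary dilates}, arXiv:2610.09790.

\bibitem[P]{P} Ya.\ Pesin, \emph{Lectures on partial hyperbolicity and stable ergodicity}, European Mathematical Society, 2004.

\bibitem[TZ]{TZ} M.\ Tsujii, Z.\ Zhang, \emph{Perturbation of the time-1 map of a generic volume-preserving 3-dimensional Anosov flow}, arXiv:2604.18891.

\bibitem[Z]{Z} B.\ Zhao, \emph{Almost sure convergence of cover times for $\psi$-mixing systems}, arXiv:2412.17425.

\end{thebibliography}
\end{document}
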